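\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title{Gelation and spatial patterns in diffusive coagulation-fragmentation
equations with strong fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong fragmentation is known to prevent gelation in the homogeneous
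coagulation-fragmentation equations, and in the diffusive ones when the diffusion
rates have a positive limit. We prove that this principle fails when the diffusion
rates decay like a power of the size. In dimension one, for a class of kernels
containing the multiplicative one, an arbitrarily small perturbation in $L^p$ of
any initial datum causes instantaneous gelation. This happens for the
Stokes--Einstein diffusion law, and for fragmentation rates of any polynomial growth
if the diffusion rates decay fast enough. The proof rests on a duality lemma of a
new kind: the top eigenvalue of a Schr\"odinger operator, whose potential is the
mass of the large clusters, is monotone in time. We also show that strong
fragmentation does not force spatial homogeneity, by constructing non-constant
stationary solutions for product kernels. These exist even with non-degenerate
diffusion.
\end{abstract}

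\section{Introduction}\label{sec:intro}

We study a population of clusters which merge, break up and diffuse in a bounded
domain $\Omega\subset\R^N$. Writing $c_i(t,x)\geq0$ for the concentration of the
clusters of size $i\in\N^*$, and $\Omega_T=[0,T]\times\Omega$, the model reads
\begin{equation}\label{eq:syst}
\left\{
\begin{aligned}
&\partial_tc_i-d_i\Delta_xc_i=Q_i(c)+F_i(c)&&\text{on }\Omega_T,\\
&\partial_nc_i=0&&\text{on }[0,T]\times\partial\Omega,\\
&c_i(0,\cdot)=c_i^{in}&&\text{on }\Omega,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
Q_i&=Q_i^+-Q_i^-=\frac12\sum_{j<i}a_{i-j,j}c_{i-j}c_j-\sum_{j\geq1}a_{i,j}c_ic_j,\\
F_i&=F_i^+-F_i^-=\sum_{l>i}B_l\beta_{l,i}c_l-B_ic_i .
\end{align*}
Here $a_{i,j}$ is the coagulation kernel, $B_i$ is the fragmentation rate, and
$\beta_{i,j}$ is the mean number of fragments of size $j$ produced by a cluster of
size $i$. These coefficients are nonnegative, and we always assume
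\[
a_{i,j}=a_{j,i},\qquad B_1=0,\qquad \sum_{j<i}j\beta_{i,j}=i\quad(i\geq2).
\]
For every finitely supported sequence $(\psi_i)$ we then have
\begin{align}
\sum_ii\psi_iQ_i&=-\sum_{i,j}a_{i,j}c_ic_j\,i(\psi_i-\psi_{i+j}),\label{eq:wQ}\\
\sum_ii\psi_iF_i&=\sum_iB_ic_i\sum_{j<i}j\beta_{i,j}(\psi_j-\psi_i).\label{eq:wF}
\end{align}
We denote the moments by $\rho_k=\sum_ii^kc_i$ and the initial mass by
$m=\int_\Omega\rho_1^{in}$. The formal choice $\psi_i=1$ gives the conservation law
\begin{equation}\label{eq:cons}
\partial_t\rho_1-\Delta_xP=0,\qquad P=\sum_iid_ic_i .
\end{equation}
We call $P$ the pressure. The failure of \eqref{eq:cons}, due to an escape of mass to
infinite sizes, is called gelation. We use the weak solutions of \cite{LM02a}.

\begin{definition}\label{def:sol}
A weak solution of \eqref{eq:syst} on $[0,T]$ is a sequence of nonnegative functions
$c_i\in\C([0,T];L^1(\Omega))$ such that $\int_\Omega\rho_1(t)\leq m<\infty$ for all
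$t$, $Q_i^\pm,F_i^\pm\in L^1(\Omega_T)$, and each $c_i$ satisfies the Duhamel formula
associated with \eqref{eq:syst}. It is called conservative if \eqref{eq:cons} holds,
that is, if for almost every $t$
\[
\int_\Omega\phi\,\rho_1(t)=\int_\Omega\phi\,\rho_1^{in}+\int_0^t\!\!\int_\Omega P\,\Delta\phi
\]
for all $\phi\in\C^2(\overline\Omega)$ such that $\partial_n\phi=0$ on $\partial\Omega$.
\end{definition}

Let us recall what is known for kernels of order $i^\alpha j^\beta+i^\beta j^\alpha$,
$0\leq\alpha\leq\beta\leq1$, and rates $B_i$ of order $i^\gamma$. In the homogeneous
setting, pure coagulation gels when $\alpha+\beta>1$. Under natural assumptions on
the fragments, mass is conserved in the \emph{strong fragmentation} regime
$\gamma>\alpha+\beta-1$; see \cite{Car92,Cos95}, and \cite{ELMP03} for continuous
sizes. A sol-gel transition for a coagulation-diffusion model is described in
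\cite{HVW00}. When the $d_i$ are bounded above and below, duality lemmas give mass
conservation for sublinear kernels \cite{CDF10}, and Bouton \cite{Bou26} has recently
reached $a_{i,j}\leq C(i+j)$ for $N\leq2$. Breden \cite{Bre18} used duality lemmas to
show that strong enough fragmentation still prevents gelation for superlinear
kernels, provided that $N\leq2$ and $d_i\to d_\infty>0$.

In applications, however, $d_i\to0$. The Stokes--Einstein law, for instance, gives
$d_i=i^{-1/3}$. For vanishing diffusion rates, mass conservation is proved in
\cite{HR07,CDF10b} for kernels that are small enough compared with the diffusion.
Shindin \cite{Shi26} obtains global solutions of the continuous model for a class of
sublinear kernels dominated by the fragmentation. These works leave open whether
strong fragmentation prevents gelation when $d_i\to0$. Our main theorem shows that
it does not.

We assume that there are $K\geq1$, $\alpha\in[0,1]$, $b>0$ and $\gamma>\alpha$ such
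that, with
\[
\sigma=\alpha+b\qquad\text{and}\qquad\delta=\gamma-\alpha,
\]
we have for all $i,j\in\N^*$
\begin{equation}\label{hyp:coef}
\begin{gathered}
K^{-1}i^\alpha j\leq a_{i,j}\leq Kij,\qquad
B_i\sum_{l<i}l^{1-\sigma}\beta_{i,l}\leq Ki^{1-\sigma+\gamma},\\
d_{i+1}\leq d_i,\qquad K^{-1}i^{-b}\leq d_i\leq Ki^{-b}.
\end{gathered}
\end{equation}
The model kernel is $i^\alpha j+ij^\alpha$, for which $\delta>0$ is exactly the strong
fragmentation regime. If $B_i\leq Ci^\gamma$, the condition on the fragmentation holds
for uniform binary breakup, $\beta_{i,j}=2/(i-1)$, when $\sigma<2$. It holds for every
$\sigma$ if clusters split into two halves.

\begin{theorem}\label{th:gel}
Let $\Omega=(0,1)$. Assume \eqref{hyp:coef} and
\begin{equation}\label{hyp:b}
b>2\delta .
\end{equation}
Let $k,p\geq1$ satisfy $p(k-1+\delta)<b/2$, and let $\varepsilon>0$. There exist
nonnegative functions $c_i^\sharp\in\C_c^\infty(\Omega)$ with
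\[
\Big\|\sum_ii^kc_i^\sharp\Big\|_{L^p(\Omega)}\leq\varepsilon,
\]
and a constant $C$, such that the following holds for all initial data of finite mass
satisfying $c_i^{in}\geq c_i^\sharp$ for all $i$, and for all $T>0$.
\begin{enumerate}
\item[(i)] If $\alpha>0$, then \eqref{eq:syst} has no conservative weak solution on
$[0,T]$.
\item[(ii)] If $\alpha=0$, then every conservative weak solution on $[0,T]$ satisfies,
for all $R\geq2$ and almost all $x\in\Omega$,
\[
\int_0^T\sum_{i\leq R}ic_i(t,x)\,dt\leq C\log(R+T+m).
\]
\end{enumerate}
\end{theorem}

Solutions of \eqref{eq:syst} are usually built from the truncated system, in which
$a_{i,j}$ and $c_i^{in}$ are replaced by $a_{i,j}\mathbf 1_{i+j\leq n}$ and
$c_i^{in}\mathbf 1_{i\leq n}$. For bounded $c_i^{in}$, this finite system has a unique
global nonnegative solution $c^n$ \cite{Wrz97}, which conserves mass. Statement (i)
implies that mass is really lost in the limit.

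\begin{corollary}\label{cor:loss}
In the situation of Theorem~\ref{th:gel} (i), assume that each $c_i^{in}$ is bounded.
Then each sequence $(c_i^n)_n$ is relatively compact in $L^1(\Omega_T)$, and every
limit point $c$ of $(c^n)_n$ satisfies $\int_{\Omega_T}\rho_1<mT$.
\end{corollary}

Some comments on these statements are in order.
\begin{itemize}
\item They apply to classical coefficients. For $a_{i,j}=ij$, uniform binary breakup
at rate $i^\gamma$ and $d_i=i^{-1/3}$, gelation occurs for $1<\gamma<7/6$, although
the homogeneous system has global mass-conserving solutions of every mass. Since
$c^\sharp$ can be added to any datum, the gelling data are dense, and they exist at
arbitrarily small mass.
\item No polynomial fragmentation rate is strong enough by itself. Take $a_{i,j}=ij$,
splitting into halves at rate $i^\gamma$ with any $\gamma>2$, and
$d_i=d_\infty+i^{-b}$. If $d_\infty>0$, gelation is excluded in \cite{Bre18} for data
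with $c_i^{in}\in L^\infty$ and $\rho_2^{in}\in L^p$, where $p$ is finite and large (see
the comments after the main theorem there). For $d_\infty=0$ and $b>2p\gamma$, we
obtain gelling data in this class.
\item Case (ii) contains the additive kernel and the shear kernel
$(i^{1/3}+j^{1/3})^3$. It gives an alternative: either there is no global conservative
solution, or, on average in time, all the mass moves to sizes larger than any power of
$T$. Compare with the relaxation to equilibrium at small mass in the homogeneous
setting \cite{FM04}.
\item By uniqueness for the truncated system, Corollary~\ref{cor:loss} also holds in
cylinders $(0,1)\times\Omega'$ of any dimension, for data depending only on $x_1$.
\item The theorem has two limitations. The mass density of $c^\sharp$ is unbounded, and
we do not know whether bounded data can gel. We also do not claim that \eqref{hyp:b}
is optimal.
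\end{itemize}

The heuristic behind \eqref{hyp:b} is simple. In a droplet of density $S^\delta$,
coagulation and fragmentation balance at size $S$. If the droplet has unit mass, its
width is $S^{-\delta}$, and diffusion needs a time $S^{b-2\delta}$ to spread it. Under
\eqref{hyp:b}, denser droplets thus live longer, and meanwhile they absorb the smaller
clusters around them. The datum $c^\sharp$ contains droplets of all scales, and each
scale feeds the finer ones.

\medskip
Our second result concerns smooth solutions. Under detailed balance, an entropy drives
the system toward spatially homogeneous states (see \cite{LM02b,CaDF08} for continuous
sizes). Without detailed balance, homogeneous equilibria are studied in
\cite{FM04,Lau19,Kra26}. We are not aware of any earlier construction of non-constant
stationary solutions of \eqref{eq:syst}.

\begin{theorem}\label{th:pattern}
Let $0\leq\alpha\leq1$, $\alpha<\gamma<\alpha+1$, $b>\gamma+1-2\alpha$, and
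\[
a_{i,j}=(ij)^\alpha,\qquad B_i=(i-1)i^{\gamma-1},\qquad
\beta_{i,j}=\frac2{i-1},\qquad d_i=d_\infty+i^{-b}.
\]
There is $d_*>0$ such that, for every $d_\infty\in[0,d_*)$ and every sufficiently large
$L$, the system \eqref{eq:syst} on $\Omega=(0,L)$ has a stationary solution which is not
constant in space. Its components are positive and of class $\C^2$, and
$\sum_ii^k\|c_i\|_{L^\infty}<\infty$ for all $k$.
\end{theorem}

All these coefficients are in the strong fragmentation regime. The theorem covers the
constant kernel, and also $a_{i,j}=ij$ with $d_i=i^{-1/3}$ and $1<\gamma<4/3$. For
$\alpha=2/3$, $\gamma=3/2$ and $d_\infty>0$, the coefficients satisfy all the assumptions
of the main theorem of \cite{Bre18}. The excluded endpoint $\gamma=\alpha+1$ is a case of
detailed balance. The mechanism is that the equilibrium pressure may decrease when the
density increases, as in motility-induced phase separation \cite{CT15}. We do not study
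the stability of these solutions.

\medskip
Section~\ref{sec:apriori} contains two estimates valid for all weak solutions. In
Section~\ref{sec:duality} we prove the spectral duality lemma and apply it to a single
droplet. Theorem~\ref{th:gel} and Corollary~\ref{cor:loss} follow in
Section~\ref{sec:gel}. Section~\ref{sec:pattern}, which can be read independently,
contains the proof of Theorem~\ref{th:pattern}.

\section{A priori estimates for weak solutions}\label{sec:apriori}

In Sections~\ref{sec:apriori} to \ref{sec:gel} we take $\Omega=(0,1)$ and assume
\eqref{hyp:coef} and \eqref{hyp:b}. In particular $\gamma<\sigma$. Unless stated
otherwise, constants $C$ depend only on $K,\alpha,b,\gamma$. We start with a crude
bound on the gradients.

\begin{lemma}\label{lem:grad}
Let $\nu=\sigma+b+3$. Every weak solution satisfies, for all $R\geq1$,
\[
\sum_{i\leq2R}i^2\int_0^T\|\partial_xc_i(t)\|_{L^2(\Omega)}\,dt\leq Cm(1+T)^2R^\nu .
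\]
\end{lemma}

\begin{proof}
Writing $j\leq i^\sigma j^{1-\sigma}$ for $j\leq i$, we get from \eqref{hyp:coef}
\begin{equation}\label{eq:Fbound}
\sum_{j\leq i}jF_j^+\leq Ki^\sigma\rho_1 .
\end{equation}
Assumption \eqref{hyp:coef} also gives $B_i\leq Ki^\gamma$, so that
$F_i^-\leq Ki^\sigma\rho_1$. By \eqref{eq:wQ}, $\sum_{j\leq i}jQ_j\leq-iQ_i^-$.
Integrating the equation of $\sum_{j\leq i}jc_j$ therefore bounds $Q_i^-$ in
$L^1(\Omega_T)$, and integrating the equation of $c_i$ then bounds $Q_i^+$. We obtain
\begin{equation}\label{eq:L1}
\|Q_i^\pm\|_{L^1(\Omega_T)}+\|F_i^\pm\|_{L^1(\Omega_T)}\leq Cm(1+T)i^\sigma .
\end{equation}
The Neumann heat semigroup satisfies
$\|\partial_xe^{t\Delta}\|_{L^1\to L^2}\leq Ct^{-3/4}$ for all $t>0$. The Duhamel formula
yields $\int_0^T\|\partial_xc_i\|_{L^2}\leq Cd_i^{-3/4}T^{1/4}m(1+T)i^\sigma$, and we sum
over $i$.
\end{proof}

The next lemma shows that the pressure is bounded in space, however large the density
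is. It will justify the duality argument for arbitrary weak solutions. The idea of
testing against heat flows which are monotone in the size comes from Hammond and
Rezakhanlou \cite{HR07}, who treat pure coagulation. To absorb the fragmentation, we
use a profile with algebraic tails and a damping in time.

\begin{lemma}\label{lem:pressure}
For every weak solution and all weights $e_i\in[0,1]$, the function
$\sum_ie_iid_ic_i$ belongs to $L^1(0,T;\C(\overline\Omega))$.
\end{lemma}

\begin{proof}
In this proof $R$ and $n$ denote powers of $2$, and $C$ may depend on $m$ and $T$. Let
$w_R=\sum_{R\leq i<2R}ic_i$. Each $c_i(t)$ is continuous for almost every $t$ by
Lemma~\ref{lem:grad}. Since $d_i\leq Ki^{-b}$, it is thus enough to prove
\begin{equation}\label{eq:wR}
\int_0^T\|w_R(t)\|_{L^\infty}\,dt\leq CR^{b-\delta/2}.
\end{equation}
We extend the solution to $x\in\R$ as an even $2$-periodic function. Set
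$\eta=b/2-\delta>0$, and fix $\zeta\in(\delta/b,1/2)$ such that
$2\nu(1-2\zeta)\leq\delta/2$.

Let $\Gamma(\tau,y)$ solve $\partial_\tau\Gamma=\partial_y^2\Gamma$ on $\R$ with initial
datum $|y|^{-2\zeta}$. It is even in $y$ and nonincreasing in $|y|$. By scaling and the
behavior of $\Gamma(1,\cdot)$ at infinity,
\[
C^{-1}(\tau+y^2)^{-\zeta}\leq\Gamma\leq C(\tau+y^2)^{-\zeta},
\qquad|y\,\partial_y\Gamma|\leq C\Gamma .
\]
Fix $x_0\in\Omega$, $t_0\in(0,T]$ and $t_1\in(t_0,t_0+1)$. For $t\leq t_0$, put
$\tau=t_1-t$, $z=x-x_0$, $\chi(z)=e^{-\sqrt{1+z^2}}$ and
\[
\psi_i(t,x)=\frac{i^{-\eta}}{1+i^\gamma\tau}\,
\Gamma\Big(\tau,\frac z{\sqrt{d_i}}\Big)\chi(z).
\]
These functions have three properties:
\begin{enumerate}
\item[(a)] $i^\eta\psi_i$ is nonincreasing in $i$, because $d_i$ is;
\item[(b)] $\psi_j\leq C(i/j)^\sigma\psi_i$ for $j\leq i$, because
$\eta+\gamma+b\zeta\leq\sigma$;
\item[(c)] $(\partial_t+d_i\partial_x^2)\psi_i\leq Ci^\gamma\psi_i$, because
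$|\chi'|\leq|z|\chi$ and $|\chi''|\leq C\chi$.
\end{enumerate}
We multiply the $i$-th equation by $i\psi_i$ and sum over $i<n$. By (a), all the terms
in \eqref{eq:wQ} have the same sign. We keep those with $i,j$ in a common block
$[R,2R)$, for which $\psi_{i+j}\leq(2/3)^\eta\psi_i$. By (b) and \eqref{hyp:coef},
$\sum_jj\psi_jF_j^+\leq C\sum_ii^{\gamma+1}\psi_ic_i$. Using (c), we arrive at
\begin{multline*}
\int_\R\sum_{i<n}i\psi_ic_i\Big|_{t=t_0}\\
\leq Ct_0^{-\zeta}+\int_0^{t_0}\!\!\int_\R\Big(C\sum_RR^\gamma\psi_Rw_R
-\frac1C\sum_{R<n}R^\alpha\psi_Rw_R^2\Big).
\end{multline*}
The terms with $R\geq n$ add up to at most
$Cn^{-\eta}(t_1-t_0)^{-1-\zeta}\chi\rho_1$, and they disappear as $n\to\infty$. By Young's
inequality, the other terms contribute at most
\[
C\sum_RR^{\gamma+\delta}\int_0^{t_0}\!\!\int_\R\psi_R
\leq C\sum_RR^{\delta-\eta-b\zeta}\log\big(1+R^\gamma(T+1)\big)\leq C .
\]
Here we used $\Gamma(\tau,y)\leq C|y|^{-2\zeta}$ and $b\zeta>\delta$. We let $n\to\infty$
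and then $t_1\to t_0$. Since $\eta+b\zeta\leq b-\delta$, Fatou's lemma gives
\[
\int_{|z|\leq1}|z|^{-2\zeta}w_R(t_0,x_0+z)\,dz\leq Ct_0^{-\zeta}R^{b-\delta}.
\]
Comparing $w_R(t_0,x_0)$ with its average on $\{|z|\leq\ell\}$, for $\ell\leq1$, we deduce
\[
\|w_R(t_0)\|_{L^\infty}\leq C\ell^{2\zeta-1}t_0^{-\zeta}R^{b-\delta}
+C\ell^{1/2}\|\partial_xw_R(t_0)\|_{L^2(\Omega)}.
\]
The choice $\ell=R^{-2\nu}$ and Lemma~\ref{lem:grad} give \eqref{eq:wR}.
\end{proof}

\section{A spectral duality lemma and the persistence of droplets}\label{sec:duality}

The usual duality lemmas bound the mass from above. We need to show instead that a
concentration of mass cannot disappear. We measure concentration by an eigenvalue, and
we take the square of the eigenfunction as a test function. The computation resembles
Perelman's monotonicity of the lowest eigenvalue of a Schr\"odinger operator along the
Ricci flow \cite{Per02}.

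Let $J$ be a bounded open interval and $V$ a finite nonnegative measure on $J$. We define
\[
\lambda_J(V)=\sup\Big\{\int_J\phi^2\,dV-\int_J(\phi')^2\ :\
\phi\in H_0^1(J),\ \|\phi\|_{L^2}=1\Big\}.
\]
Admissible functions satisfy $\|\phi\|_{L^\infty}^2\leq\|\phi'\|_{L^2}$, so that
\begin{equation}\label{eq:lambda}
-\pi^2|J|^{-2}\leq\lambda_J(V)\leq\tfrac14V(J)^2 .
\end{equation}
The same inequality shows that the supremum is attained, and that maximizers are bounded
in $H_0^1(J)$ in terms of $|J|$ and $V(J)$. They solve $\phi''=(\lambda_J(V)-V)\phi$.
Weak convergence of measures is understood against the space $\C_0(J)$ of continuous
functions vanishing at the ends of $J$.

\begin{lemma}\label{lem:spectral}
Let $(V(t))_{t\in[0,T]}$ be a bounded, weakly continuous family of nonnegative measures
on $J$. Let $0\leq q\in L^1(0,T;\C(\overline J))$ and $\Lambda>0$. Assume that
\begin{equation}\label{eq:V}
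\partial_tV\geq\partial_x^2q+(2V-\Lambda)q\quad\text{in }\mathcal D'((0,T)\times J),
\end{equation}
and set $\lambda(t)=\lambda_J(V(t))$. If $\lambda(0)>\Lambda$, then for all $t\in[0,T]$
\[
\lambda(t)\geq\lambda(0)\exp\Big(\int_0^t\min_{\overline J}q(\tau)\,d\tau\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi_s$ be a maximizer at time $s$. The functions $\phi_s^2$ lie in a compact subset
of $\C_0(J)$, and weak convergence of bounded measures is uniform on such sets. Hence
$\lambda$ is continuous.

The function $\phi_s^2$ is nonnegative and vanishes with its derivative at the ends of
$J$. Its second derivative is the finite measure
\[
(\phi_s^2)''=2(\phi_s')^2+2(\lambda(s)-V(s))\phi_s^2\geq2(\lambda(s)-V(s))\phi_s^2 .
\]
By contracting its support and mollifying, we see that it is an admissible test function
in \eqref{eq:V} between any two times $s<s'$. Using $\phi_s$ as a competitor at time
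$s'$, we find
\begin{align*}
\lambda(s')-\lambda(s)&\geq\langle V(s')-V(s),\phi_s^2\rangle\\
&\geq(2\lambda(s)-\Lambda)\int_s^{s'}\!\!\int_Jq\phi_s^2
+2\int_s^{s'}\langle V(\tau)-V(s),q(\tau)\phi_s^2\rangle\,d\tau .
\end{align*}
Suppose that $\lambda\geq\Lambda$ on $[0,t]$, and sum this inequality over a partition of
$[0,t]$ whose mesh tends to $0$. The last integrand is bounded by a constant times
$\|q(\tau)\|_{L^\infty}$. It tends to $0$ for almost every $\tau$, since
$\{q(\tau)\phi_s^2\}_s$ is relatively compact in $\C_0(J)$. By dominated convergence,
\[
\lambda(t)\geq\lambda(0)+\int_0^t\lambda(\tau)\min_{\overline J}q(\tau)\,d\tau .
\]
In particular $\lambda(t)>\Lambda$. By continuity, the inequality therefore holds on all
of $[0,T]$, and integrating it gives the result.
\end{proof}

We now show that the mass of the large clusters satisfies an inequality of the form
\eqref{eq:V}. For $\theta\geq1$, let
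\[
e_i=\frac{i^\sigma}{\theta+i^\sigma},\qquad f_i=1-e_i,\qquad
g=\sum_ie_iic_i,\qquad\Pi=\sum_ie_iid_ic_i .
\]
The exponent $\sigma$ is chosen so that
\begin{equation}\label{eq:ef}
i^\alpha f_i=\theta\,i^{-b}e_i .
\end{equation}

\begin{lemma}\label{lem:large}
Let $\kappa=(1-2^{-\sigma})/(4K^2)$. For all $\theta,S\geq1$, every conservative weak
solution satisfies, in the sense of distributions,
\[
\partial_tg\geq\partial_x^2\Pi+2\kappa\theta\,g\Pi
-K^2\theta S^\delta\,\Pi-K^2\theta S^{\delta-b}g .
\]
Moreover, after modification on a null set of positive times, $g$ is a weakly continuous
family of nonnegative measures of mass at most $m$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:wQ} and \eqref{eq:wF} with $\psi_i=(f_i-f_n)_+$, and we subtract the
resulting equation from \eqref{eq:cons}. For $i\leq j$, the difference $\psi_i-\psi_j$ is
nonnegative and increases to $e_j-e_i$ as $n\to\infty$. The coagulation and fragmentation
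contributions thus converge monotonically to
\[
A=\sum_{i,j}a_{i,j}c_ic_j\,i(e_{i+j}-e_i),\qquad
G=\sum_iB_ic_i\sum_{j<i}j\beta_{i,j}(e_i-e_j).
\]
For $j\leq i$ we have
\begin{equation}\label{eq:diff}
e_i-e_j=e_if_j\big(1-(j/i)^\sigma\big).
\end{equation}
In particular $e_i-e_j\leq\theta j^{-\sigma}e_i$. Using \eqref{hyp:coef} and separating
$i\leq S$ from $i>S$, we get
\[
G\leq K\theta\sum_ii^{\delta-b}e_iic_i
\leq K^2\theta\big(S^\delta\Pi+S^{\delta-b}g\big).
\]
So $G$ is integrable, and in the limit $\partial_tg-\partial_x^2\Pi=A-G$.

For $j\geq i$, \eqref{eq:diff} gives $e_{i+j}-e_i\geq(1-2^{-\sigma})f_ie_j$. By
\eqref{hyp:coef} and \eqref{eq:ef},
\[
A\geq4\kappa\theta\sum_{i\leq j}d_i(e_iic_i)(e_jjc_j)\geq2\kappa\theta\,g\Pi,
\]
where the last step uses that $(d_i)$ is nonincreasing.

Finally, the identity in Definition~\ref{def:sol} provides a weakly continuous
representative of $\rho_1$ starting from $\rho_1^{in}$. The difference
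$\rho_1-g=\sum_if_iic_i$ belongs to $\C([0,T];L^1(\Omega))$ because $f_i\to0$. This
proves the last assertion.
\end{proof}

Together, the two lemmas show that a dense droplet persists and depletes the small
clusters in its neighborhood.

\begin{proposition}\label{prop:droplet}
Let $H=4(K^2+\pi^2+1)/\kappa$. Let $S\in\N^*$ and $\theta\in[1,S^\sigma]$ satisfy
\begin{equation}\label{eq:life}
K^2\theta S^{\delta-b}T\leq\log2,
\end{equation}
and set $r=(\theta S^\delta)^{-1/2}$. Let $J\subset\Omega$ be an open interval such that
$Sc_S^{in}\geq HS^\delta$ on a subinterval of length $r$. Then every conservative weak
solution on $[0,T]$ satisfies
\begin{gather}
\int_J\rho_1(t)\geq rS^\delta\quad\text{for almost every }t\in[0,T],\label{eq:persist}\\
\int_0^T\min_{\overline J}\Big(\sum_{i^\sigma\leq\theta}i^{1+\alpha}c_i(t)\Big)dt
\leq C\log(\theta m).\label{eq:deplete}
\end{gather}
\end{proposition}

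\begin{proof}
Let $\mu=K^2\theta S^{\delta-b}$ and
\[
V=\kappa\theta e^{\mu(t-T)}g,\qquad q=\kappa\theta e^{\mu(t-T)}\Pi,\qquad\Lambda=K^2r^{-2}.
\]
By \eqref{eq:life}, $\frac12\leq e^{\mu(t-T)}\leq1$. Lemma~\ref{lem:large} gives
\eqref{eq:V}, and Lemma~\ref{lem:pressure} gives $q\in L^1(0,T;\C(\overline J))$. Since
$e_S\geq\frac12$, we have $V(0)\geq(K^2+\pi^2+1)r^{-2}$ on an interval of length $r$. The
first Dirichlet eigenfunction of this interval shows that
$\lambda(0)\geq(K^2+1)r^{-2}>\Lambda$. Lemma~\ref{lem:spectral} and \eqref{eq:lambda} now
yield, for almost every $t$,
\[
r^{-2}\exp\Big(\int_0^t\min_{\overline J}q\Big)\leq\lambda(t)
\leq\Big(\theta\int_J\rho_1(t)\Big)^2\leq(\theta m)^2 .
\]
This gives \eqref{eq:persist}, because $1/(r\theta)=rS^\delta$. It also gives
\eqref{eq:deplete}, because $r\leq1$ and, by \eqref{eq:ef},
\[
q\geq\frac\kappa{2K}\sum_if_ii^{1+\alpha}c_i
\geq\frac\kappa{4K}\sum_{i^\sigma\leq\theta}i^{1+\alpha}c_i .\qedhere
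\]
\end{proof}

\section{Gelation in the case of strong fragmentation}\label{sec:gel}

For each dyadic size $S$, we place a fine periodic array of droplets in the initial
datum. Estimate \eqref{eq:deplete} then holds in every cell, and Lemma~\ref{lem:grad}
turns it into a bound at every point. For $\alpha>0$, this bound contradicts the
persistence of the droplets themselves. As in the homogeneous theory of instantaneous
gelation \cite{CC92}, a tiny amount of very large clusters grows too fast to be compatible
with the conservation of mass.

\begin{proof}[Proof of Theorem~\ref{th:gel}]
\emph{Construction of $c^\sharp$.} Fix $\xi>0$ such that $p(k-1+\delta)+2\xi<b/2$. For
$S=2^l$ with $l\geq l_0$, set
\[
\theta_S=S^{b-\delta-\xi}\in[1,S^\sigma],\qquad
r_S=(\theta_SS^\delta)^{-1/2}=S^{-(b-\xi)/2},\qquad h_S=\frac1{\lceil S^\xi\rceil}.
\]
We have $r_S/h_S\leq2S^{-(b-3\xi)/2}<1/2$ if $l_0$ is large. Divide $\Omega$ into cells of
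length $h_S$. Choose a smooth function $c_S^\sharp$ with $0\leq Sc_S^\sharp\leq HS^\delta$
such that, in each cell, $Sc_S^\sharp=HS^\delta$ on the central interval of length $r_S$,
and $c_S^\sharp=0$ outside the central interval of length $2r_S$. For all other sizes, let
$c_i^\sharp=0$. Then
\[
\|S^kc_S^\sharp\|_{L^p}^p\leq4H^pS^{p(k-1+\delta)-(b-3\xi)/2}\leq4H^pS^{-\xi/2}.
\]
Hence $\|\sum_ii^kc_i^\sharp\|_{L^p}\leq\varepsilon$ if $l_0$ is large enough. From now on,
$C$ may also depend on $\xi$ and $l_0$.

\smallskip
\emph{A pointwise bound.} Let $c$ be a conservative weak solution on $[0,T]$ with
$c^{in}\geq c^\sharp$. Let $R\geq2$ and $Z_R=\sum_{i\leq R}i^{1+\alpha}c_i$. Take the
smallest $S=2^l$, $l\geq l_0$, such that
\[
R^\sigma\leq\theta_S,\qquad K^2S^{-\xi}T\leq\log2,\qquad h_S^{1/2}m(1+T)^2R^\nu\leq1 .
\]
It satisfies $S\leq(R+T+m)^C$. The second condition is \eqref{eq:life}, so
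Proposition~\ref{prop:droplet} applies in each cell $J$ of length $h_S$. For $x\in J$,
\[
Z_R(t,x)\leq\min_{\overline J}Z_R(t)+h_S^{1/2}\|\partial_xZ_R(t)\|_{L^2(\Omega)}.
\]
Integrating in time, and using \eqref{eq:deplete} and Lemma~\ref{lem:grad}, we obtain
\begin{equation}\label{eq:log}
\int_0^T\sum_{i\leq R}i^{1+\alpha}c_i(t,x)\,dt\leq C\log(R+T+m)
\quad\text{for almost every }x\in\Omega .
\end{equation}
For $\alpha=0$, this is (ii).

\smallskip
\emph{The contradiction when $\alpha>0$.} Summing \eqref{eq:log} over dyadic blocks of
sizes gives
\[
\int_0^T\rho_1(t,x)\,dt\leq C\sum_{n\geq0}2^{-\alpha n}\log(2^{n+1}+T+m)=:C'<\infty
\]
for almost every $x$. On the other hand, \eqref{eq:life} holds with $\theta=\theta_S$ for
all large $S=2^l$. We apply \eqref{eq:persist} to one of the central intervals $J$ of
length $r_S$, and find
\[
TS^\delta\leq\frac1{|J|}\int_J\int_0^T\rho_1\,dt\,dx\leq C'.
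\]
This is impossible for large $S$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
The proof of \eqref{eq:Fbound} and \eqref{eq:L1} does not use the lower bound on
$a_{i,j}$. These estimates therefore hold for $c^n$, uniformly in $n$. The compactness of
$(c_i^n)_n$ follows, since the solution operator of the heat equation is compact on
$L^1(\Omega_T)$. Moreover,
\[
\partial_tc_i^n-d_i\partial_x^2c_i^n\leq Q_i^+(c^n)+Ki^\sigma\rho_1^n,
\qquad\|\rho_1^n(t)\|_{L^1}\leq m .
\]
Since $\|e^{t\Delta}\|_{L^1\to L^\infty}\leq C(1+t^{-1/2})$, an induction on $i$ shows that
each $(c_i^n)_n$ is bounded in $L^\infty(\Omega_T)$.

Let $c$ be a limit point. Along a subsequence, $c_i^n\to c_i$ almost everywhere for all
$i$, and $\int_{\Omega_T}\rho_1\leq mT$ by Fatou's lemma. Suppose that equality holds.
Scheff\'e's lemma then gives $\sum_ii|c_i^n-c_i|\to0$ in $L^1(\Omega_T)$. We have
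$a_{i,j}\leq Kij$ and $B_l\beta_{l,i}\leq Ki^\sigma l$, and $(c_i^n)_n$ is bounded. Hence
all the reaction terms converge in $L^1(\Omega_T)$, and so do $\rho_1^n$ and the pressure.
We may pass to the limit in the Duhamel formula and in \eqref{eq:cons}. Thus $c$ is a
conservative weak solution on $[0,T]$, which contradicts Theorem~\ref{th:gel}.
\end{proof}

\section{Non-constant stationary solutions}\label{sec:pattern}

We now take the coefficients of Theorem~\ref{th:pattern}. We construct a branch of
homogeneous equilibria, show that the pressure is not monotone along it, and deduce that
a bifurcation occurs.

Set $\omega=\gamma-\alpha\in(0,1)$, $u_i=i^\alpha c_i$, $D_i=i^{-\alpha}d_i$ and
$\tilde B_i=(i-1)i^{\omega-1}$. After rescaling $(0,L)$ to $(0,1)$, the stationary problem
becomes
\begin{equation}\label{eq:stat}
-L^{-2}D_iu_i''=\cQ_i(u,u)+\cF_iu,\qquad u_i'(0)=u_i'(1)=0,
\end{equation}
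where
\begin{gather*}
\cQ_i(u,v)=\frac12\Big(\sum_{j<i}u_jv_{i-j}-u_i\sum_jv_j-v_i\sum_ju_j\Big),\\
\cF_iu=\cF_i^+u-\tilde B_iu_i,\qquad\cF_i^+u=2\sum_{l>i}l^{\omega-1}u_l .
\end{gather*}
Let $Y_k$ be the space of sequences of continuous functions on $[0,1]$ such that
$\|u\|_k=\sum_ii^k\|u_i\|_{L^\infty}<\infty$, and let $X_k$ be the subspace of sequences
which do not depend on $x$. The bilinear map $\cQ$ is bounded on $Y_k$. For $k\geq2$ we
have $2\sum_{j<l}j^k\leq\frac23(l-1)l^k$, and therefore
\begin{equation}\label{eq:23}
\|\cF^+u\|_k\leq\tfrac23\|\tilde Bu\|_k .
\end{equation}
Thanks to \eqref{eq:23} and the maximum principle, a Neumann series solves the linear
problems
\[
-L^{-2}D_iv_i''-\cF_iv=y_i\quad(i\geq2)\qquad\text{and}\qquad
\mu D_iv_i-\cF_iv=y_i\quad(i\geq2),
\]
the first with Neumann conditions and the second for $\mu\geq0$. We denote the solutions
$(v_i)_{i\geq2}$ by $\cR^Ly$ and $\cR_\mu y$. For every $k\geq2$, the operators
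$\cR^L:Y_k\to Y_{k+\omega}$ and $\cR_\mu:X_k\to X_{k+\omega}$ are bounded. Since $\cR^L$
also gains two derivatives in each component, they are compact on $Y_2$ and $X_2$
respectively. As an operator on $X_2$, $\cR_\mu$ is continuous in $\mu\geq0$ and analytic
in $\mu>0$. Its norm is at most $3\sup_{i\geq2}(\mu D_i+\tilde B_i)^{-1}$, which tends to
$0$ as $\mu\to\infty$.

For $M\in\R$ and $u\in Y_2$, let $v=\cR^L\cQ(u,u)$, and let $\bar v_i$ be the mean of
$v_i$. We define a smooth compact map $\cT$ by
\[
\cT_i(M,u)=v_i\quad(i\geq2),\qquad
\cT_1(M,u)=M-\sum_{i\geq2}i\bar v_i-\sum_{i\geq2}i\frac{D_i}{D_1}(v_i-\bar v_i).
\]
A fixed point $u=\cT(M,u)$ belongs to every $Y_k$, by iterating the gain of weight. It
solves \eqref{eq:stat} for $i\geq2$, it satisfies $\sum_ii\bar u_i=M$, and its pressure
$\sum_iiD_iu_i$ is constant. Since $\sum_ii(\cQ_i+\cF_i)=0$, it also solves
\eqref{eq:stat} for $i=1$. We call the fixed points in $X_2$ equilibria. They do not
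depend on $L$ or on the $D_i$.

\begin{lemma}\label{lem:pos}
Let $u$ be a fixed point, and let $n\geq2$ satisfy $n^\omega>30\|u\|_2$. If $u_i>0$ on
$[0,1]$ for all $i<n$, then $u_i>0$ on $[0,1]$ for all $i$.
\end{lemma}

\begin{proof}
Let $w_i=\max_x(-u_i)_+$. Evaluating \eqref{eq:stat} at a negative minimum of $u_i$, if
there is one, gives
\[
\tilde B_iw_i\leq\cF_i^+w+\sum_{j<i}w_j\|u_{i-j}\|_{L^\infty}+w_i\|u\|_0 .
\]
We multiply by $i^2$, sum, and use \eqref{eq:23}. This yields
$\frac13\|\tilde Bw\|_2\leq5\|u\|_2\|w\|_2$. As $w_i=0$ for $i<n$ and
$\tilde B_i\geq n^\omega/2$ for $i\geq n$, we get $w=0$. If $u_{i-1}>0$ and $u_i$ vanished
at some point, the left-hand side of \eqref{eq:stat} would be nonpositive there and the
right-hand side positive. Strict positivity follows by induction.
\end{proof}

The next lemma uses the $\ell^1$ norm of a second primitive, which is a discrete version
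of Zolotarev's distance of order two.

\begin{lemma}\label{lem:nondeg}
Let $U\geq0$ be an equilibrium, and let $\cK^0$ be the restriction of
$\partial_u\cT(M,U)$ to $X_2$. Then $I-\cK^0$ is invertible.
\end{lemma}

\begin{proof}
By compactness, it suffices to prove injectivity. If $h=\cK^0h$, then $h$ belongs to every
$X_k$, $\sum_iih_i=0$, and $2\cQ(U,h)+\cF h=0$. Set $W_l=\sum_i(i-l)_+h_i$ and
$\nabla^2\varphi_l=\varphi_{l+1}-2\varphi_l+\varphi_{l-1}$. For every sequence $\varphi$ of
polynomial growth with $\varphi_0=0$, we have
\begin{equation}\label{eq:abel}
\sum_i\varphi_ih_i=\sum_{l\geq1}W_l\nabla^2\varphi_l .
\end{equation}
We test the equation of $h$ against $\varphi_i=\sum_{n\geq1}s_n(i-n)_+$, where
$s_n=\sgn W_n$. We get $\sum_i\psi_ih_i=0$, with
\[
\psi_i=\sum_jU_j(\varphi_{i+j}-\varphi_i-\varphi_j)-\sum_{n\geq1}s_nG_i^n,
\qquad G_i^n=n\,i^{\omega-1}(i-n)_+,
\]
and $\psi_0=G_0^n=0$. The function $x^\omega-nx^{\omega-1}$ is concave on $(0,\infty)$, so
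$\nabla^2G_l^n\leq0$ whenever $l\neq n$. Hence
\[
W_l\nabla^2\psi_l=\sum_jU_jW_l(s_{l+j}-s_l)-\sum_ns_nW_l\nabla^2G_l^n
\leq-|W_l|\sum_n\nabla^2G_l^n .
\]
Now $\sum_nG_i^n=(i^{2+\omega}-i^\omega)/6$ is strictly convex in $i\geq0$. Applying
\eqref{eq:abel} to $\psi$ therefore gives $W=0$, and $h=\nabla^2W=0$.
\end{proof}

\begin{proposition}\label{prop:branch}
There is a $\C^1$ curve $[0,\infty)\ni M\mapsto U(M)\in X_2$ of equilibria, with $U(0)=0$
and $U_i(M)>0$ for $M>0$. Let $\Phi(M)=\sum_iiD_iU_i(M)$. There are $M_*,d_*>0$ such that
$\Phi'(M_*)<0$ for all $d_\infty\in[0,d_*)$.
\end{proposition}

\begin{proof}
For an equilibrium $U\geq0$, set $\cN=\sum_iU_i$. The equation and its moment of order two
read
\begin{gather}
(\cN+\tilde B_i)U_i=\frac12\sum_{j<i}U_jU_{i-j}+\cF_i^+U,\label{eq:eq}\\
\sum_ii^{2+\omega}U_i=3M^2+\sum_ii^\omega U_i\leq3M^2+M.\label{eq:m2}
\end{gather}
If $U\neq0$, then \eqref{eq:eq} shows that all $U_i$ are positive.

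The implicit function theorem gives the curve near $M=0$, with $U_1=M+O(M^2)$. It is
positive for small $M>0$ by Lemma~\ref{lem:pos} with $n=2$. By Lemmas~\ref{lem:nondeg} and
\ref{lem:pos}, it can be continued uniquely, as a curve of positive equilibria, through
every positive equilibrium. By \eqref{eq:m2}, it stays in a compact subset of $X_2$ while
$M$ is bounded. It is thus defined for all $M\geq0$.

H\"older's inequality and \eqref{eq:m2} give $M^{2+\omega}\leq\cN^{1+\omega}(3M^2+M)$, so
$\cN\to\infty$ as $M\to\infty$. Let $U^*=\sup_iU_i$. Splitting the sum at $i=\cN/U^*$, we
have for $0<s<1$
\begin{equation}\label{eq:interp}
\sum_ii^{-s}U_i\leq C_s(U^*)^s\cN^{1-s}.
\end{equation}
Using \eqref{eq:interp} with $s=1-\omega$ in \eqref{eq:eq}, we find
\[
\cN U^*\leq\tfrac12\cN U^*+C(U^*)^{1-\omega}\cN^\omega,
\qquad\text{hence}\qquad U^*\leq C\cN^{1-1/\omega}.
\]
The assumption on $b$ means that $\alpha+b-1>\omega$. Choose $s\in(\omega,1)$ with
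$s\leq\alpha+b-1$. Then \eqref{eq:interp} gives
\[
0<\Phi_0(M):=\sum_ii^{1-\alpha-b}U_i\leq C\cN^{1-s/\omega}
\underset{M\to\infty}{\longrightarrow}0 .
\]
So $\Phi_0'(M_*)<0$ for some $M_*>0$. Since
$\Phi=\Phi_0+d_\infty\sum_ii^{1-\alpha}U_i$, the same is true of $\Phi$ when $d_\infty$ is
small.
\end{proof}

We need two facts from Leray--Schauder theory \cite{Dei85}. First, if $\cK$ is a compact
linear operator and $I-\cK$ is invertible, then $\ind\cK:=\deg(I-\cK,B(0,1),0)$ equals
$(-1)^n$, where $n$ is the total algebraic multiplicity of the eigenvalues of $\cK$ in
$(1,\infty)$. This index is locally constant, and the degree is multiplicative under
composition. Second, consider a continuous curve of fixed points of a smooth family of
compact maps. If the index of the linearization is defined at both ends and takes different
values there, then the curve contains a bifurcation point.

\begin{proof}[Proof of Theorem~\ref{th:pattern}]
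Fix $d_\infty\in[0,d_*)$, and let $U=U(M_*)$ and $U'=U'(M_*)$. For $\mu\geq0$, define
$\cK_\mu$ on $X_2$ by
\[
(\cK_\mu h)_{i\geq2}=2\cR_\mu\cQ(U,h),\qquad\sum_{i\geq1}iD_i(\cK_\mu h)_i=0 .
\]
The operator $\partial_u\cT(M_*,U)$ acts as $\cK^0$ on constants, and as
$\cK_{(n\pi/L)^2}$ on the mode $\cos(n\pi x)$, $n\geq1$. It commutes with the projections
on these modes. Its generalized eigenspaces for nonzero eigenvalues are finite dimensional,
so they split accordingly. Thus, when all the factors are defined,
\begin{equation}\label{eq:index}
\ind\partial_u\cT(M_*,U)=\ind\cK^0\ \prod_{n\geq1}\ind\cK_{(n\pi/L)^2}.
\end{equation}

By Lemma~\ref{lem:nondeg} and continuation from $M=0$, we have $\ind\cK^0=1$. Next, let
$\mathbf e=(1,0,0,\dots)$. Then $\cK_0=\cK^0+\mathbf e\otimes\ell$, where
\[
\ell(h)=\sum_{i\geq2}i\Big(1-\frac{D_i}{D_1}\Big)(\cK^0h)_i .
\]
Differentiating $U(M)=\cT(M,U(M))$ gives $(I-\cK^0)U'=\mathbf e$. Therefore
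\[
I-\cK_0=(I-\cK^0)(I-U'\otimes\ell),\qquad1-\ell(U')=\frac{\Phi'(M_*)}{D_1}<0 .
\]
It follows that $\ind\cK_\mu=-1$ for small $\mu\geq0$. For large $\mu$ we have
$\|\cK_\mu\|<1$, so that $\ind\cK_\mu=1$. By the analytic Fredholm theorem, $I-\cK_\mu$ is
invertible except for finitely many $\mu$. Let $\mu_*>0$ be the largest value at which the
index changes. If $(\pi/L)^2$ is slightly smaller than $\mu_*$, then the factor $n=1$ in
\eqref{eq:index} equals $-1$, and all the others are defined and equal to $1$. Hence
\eqref{eq:index} equals $-1$ for all $L$ in some interval $(L_1,L_2)$.

Fix such an $L$. At $M=0$ the linearization vanishes, and its index is $1$. So there are
$M_0\in(0,M_*)$ and fixed points $(M_j,u^j)\to(M_0,U(M_0))$ in $\R\times Y_2$, with
$u^j\neq U(M_j)$. By Lemma~\ref{lem:nondeg} and the implicit function theorem, all the
equilibria near $(M_0,U(M_0))$ lie on the curve. For large $j$, the solution $u^j$ is
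therefore not constant in space, and it is positive by Lemma~\ref{lem:pos}. This proves the
theorem for $L\in(L_1,L_2)$. Successive even reflections give solutions for all
$L\in\bigcup_{n\geq1}(nL_1,nL_2)$, and this set contains a half-line.
\end{proof}

\end{document}
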